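\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[noadjust]{cite}
\allowdisplaybreaks

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bone}{\boldsymbol{1}}
\newcommand{\fL}{f_{\mathrm L}}
\newcommand{\fH}{f_{\mathrm H}}
\newcommand{\defeq}{\stackrel{\triangle}{=}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{defin}{Definition}

\begin{document}
\title{The Exact Error Exponent near Capacity for Time-Invariant Convolutional Codes of Every Rate and Branch Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the reliability function of time-invariant convolutional codes near capacity. The optimal exponent for time-varying codes was found by Yudkin and Viterbi in the 1960s, and whether time-invariant codes attain it is a long-standing question. For encoders with one input bit per branch, including rate $1/2$, the best prior guarantee is the block coding exponent, which is quadratic rather than linear in the gap to capacity. For every pair of integers $1\le b<c$, we show that one sequence of time-invariant binary encoders with $b$ inputs and $c$ outputs attains the Yudkin--Viterbi exponent on every binary-input symmetric channel whose capacity lies in $(b/c,b/c+\eta]$. The constant $\eta>0$ depends only on $b$ and $c$, and the exponent matches Viterbi's converse. The analysis starts from a random coding union (RCU) bound in which codeword dependence is paid for by a spectrum ratio. That ratio is bounded directly only over one encoder delay. Positive-definite majorants and the dual code carry the bound to error events of arbitrary length.
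\end{abstract}

\section{Introduction}
\IEEEPARstart{C}{onvolutional} codes are linear codes generated by shift registers that read $b$ bits and write $c$ bits at each time step. Introduced by Elias in 1955~\cite{Elias} and equipped with a maximum likelihood (ML) decoder by Viterbi in 1967~\cite{Viterbi}, they appear in standards for deep-space, cellular, and wireless local area communication. The codes in these standards are built from time-invariant encoders, typically with $b=1$ and $c\in\{2,3\}$. The classical coding theorem instead treats encoders whose taps are drawn afresh at every step.

\begin{table}
\caption{Summary of notation}
\centering
\begin{tabular}{|c|c|}
\hline
$b,\ c$ & input and output bits per branch\\ \hline
$R,\ r,\ \mu$ & $b/c$,\quad $1-R$,\quad $\min\{b,c-b\}$\\ \hline
$\nu$ & total encoder memory ($2^\nu$ states)\\ \hline
$m=k^2$ & branches per window\\ \hline
$N=ck$ & bits per cell\\ \hline
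$C,\ R_0$ & capacity and cutoff rate\\ \hline
$E_0(\rho)$ & Gallager's function\\ \hline
$\rho_W$ & Yudkin--Viterbi exponent for $R_0\le R<C$\\ \hline
$\alpha_m$ & spectrum ratio\\ \hline
$\|x\|$ & folded weight of a cell\\ \hline
$\cE_\ell$ & error events spanning $\ell$ windows\\ \hline
\end{tabular}
\end{table}

This paper bounds the error probability of time-invariant codes when $b$ and $c$ are fixed and the memory $\nu$ grows. The proof combines two analyses.
\begin{enumerate}
\item A local analysis compares the spectra of the code and its dual, over a window of length proportional to $\nu$, with the spectrum of a uniform random code.
\item A global analysis, which is deterministic, turns these local estimates into a random coding union (RCU) bound for error events of every length.
\end{enumerate}

We first review what is known.

Yudkin~\cite{Yudkin} and Viterbi~\cite{Viterbi} show that, between the cutoff rate $R_0$ and the capacity $C$, time-varying codes achieve error probability $2^{-\rho_W\nu+o(\nu)}$ per branch, where $\rho_W$ is the positive solution of $E_0(\rho)=\rho R$. Viterbi also proves the matching converse; see~\cite{Forney74} and~\cite[Ch.~5]{VO}. The exponent $\rho_W$ vanishes linearly in $C-R$, whereas the block coding exponent $E_r(R)$ vanishes quadratically. Merhav~\cite{Merhav} studies typical codes from time-varying ensembles.

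Time variation makes distinct paths pairwise independent. A time-invariant encoder has only $O(\nu)$ coefficients, so this independence cannot hold for long paths. S\'eguin~\cite{Seguin} derives a random coding bound for fixed rate-$1/c$ codes without it.

The closest earlier work is that of Shulman and Feder~\cite{SF00}, who state the determination of the time-invariant exponent as an open problem. Their bound improves on the block exponent when $b>1$ and tends to the Yudkin--Viterbi exponent as $b\to\infty$; see also~\cite{Zig85} on long branches. For $b=1$ it gives the block exponent, which is $E_r(R)/R$ per bit of memory. Farkas~\cite{Farkas} treats time-invariant trellis codes with unit delay and growing branch length, without requiring linearity.

Related results concern the free distance. Zigangirov~\cite{Zig86} proves Costello's bound for time-invariant codes with long branches, and Zigangirov and Chepyzhov~\cite{ZC} prove it for rate $2/c$ with $c\ge4$. Free distance does not control the regime near capacity, where the dominant error events have length of order $\nu/(C-R)$.

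This paper solves the problem near capacity for every pair $(b,c)$, however small, and for all binary-input memoryless symmetric (BMS) channels. The time-invariant exponent there is exactly $\rho_W$.

Our starting point is the analysis of low-density parity-check codes by Liu and Effros~\cite{LE}. They observe that the RCU bound of~\cite{PPV} does not need independent codewords. It is enough that a competing codeword be dominated by an independent one up to a spectrum ratio $\alpha$, in the sense of~\cite{SF99}, and expurgation makes $\log\alpha$ negligible. For time-invariant codes we obtain such a ratio only for paths that leave the zero state and run for one window. We dominate the RCU summand by positive-definite functions, so that the same ratio applies from every state. Applying this bound to the dual code then produces the factor $2^{-\nu}$ that a long path pays for returning to the zero state. The majorants adapt Sidel'nikov's improvement of the Elias bound~\cite{Sid}.

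\begin{remark}
The interval of capacities that we obtain is small, and we do not optimize it. We do not prove that time-invariant codes attain $\rho_W$ on the whole range $R_0\le R<C$.
\end{remark}

Section~\ref{sec:def} gives definitions. Section~\ref{sec:exp} states the exponent bounds and constructs the codes. Section~\ref{sec:rcu} derives the RCU bound and evaluates it. The appendices prove the supporting lemmas.

The main results are Theorem~\ref{thm:ach}, which gives the achievability bound, and Theorem~\ref{thm:rel}, which identifies the reliability function near capacity.

\section{Definitions and Notation}\label{sec:def}
\subsection{Notation}
Logarithms have base $2$, and $h$ is the binary entropy function. We fix integers $1\le b<c$ and set $R=b/c$, $r=1-R$, and $\mu=\min\{b,c-b\}$. Constants depend only on $(b,c)$ unless stated otherwise.

The Hamming weight of $x$ is $|x|$, and $\bone$ is the all-one word. For $x\in\F^N$, the {\bf folded weight} is $\|x\|\defeq\min\{|x|,N-|x|\}$. A function on $\F^N$ is {\bf radial} if it depends only on $|x|$. We write $\|f\|_1=\sum_x|f(x)|$ and $\hat f(v)=\sum_xf(x)(-1)^{x\cdot v}$. For a linear code $\cT$, the Poisson summation formula reads
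\begin{equation}\label{eq:poisson}
\sum_{z\in\cT+s}f(z)=\frac1{|\cT^\perp|}\sum_{v\in\cT^\perp}(-1)^{s\cdot v}\hat f(v).
\end{equation}

Let $p_0\in(0,1/2)$ solve $h(p_0)=r$, and let $\delta_0=2p_0(1-p_0)$. If two Bernoulli$(p)$ variables disagree with probability $\delta$, then the conditional entropy of one given the other is
\begin{align}
\Phi(p,\delta)&\defeq p\,h\Big(\frac{\delta}{2p}\Big)+(1-p)\,h\Big(\frac{\delta}{2(1-p)}\Big)\nonumber\\
&=h(\delta)+\delta+(1-\delta)\,h\Big(\frac{p-\delta/2}{1-\delta}\Big)-h(p).\label{eq:Phi}
\end{align}

\subsection{Channel Model: BMS Channels}
\begin{defin} (BMS channel)
A BMS channel $W$ maps $X\in\F$ to $(A,X+E)$. The pair $(A,E)\in\cA\times\F$ is independent of the input and is drawn independently at each use. We assume without loss of generality that $p_A\defeq\Pr[E=1|A]\le1/2$.
\end{defin}

This standard representation covers the binary symmetric, binary erasure, and binary-input Gaussian channels. The capacity is $C=1-\bbE[h(p_A)]$, and Gallager's function is
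\begin{equation}\label{eq:E0}
E_0(\rho)=\rho-\log\bbE\Big[\Big(p_A^{\frac1{1+\rho}}+(1-p_A)^{\frac1{1+\rho}}\Big)^{1+\rho}\Big].
\end{equation}
It is concave, strictly so if $0<C<1$, with $E_0(0)=0$ and $E_0'(0)=C$~\cite[Th.~5.6.3]{Gallager}. The cutoff rate is $R_0=E_0(1)$. For $C>R$, define
\[
\rho_W\defeq\max\{\rho\in[0,1]:E_0(\rho)\ge\rho R\}.
\]
Then $E_0(\rho)>\rho R$ for $0<\rho<\rho_W$.

\subsection{Time-Invariant Convolutional Codes}
\begin{defin} (Time-invariant encoder)
An {\bf encoder} is a rank-$b$ matrix $G\in\F[D]^{b\times c}$. If its row degrees are $\nu_1,\ldots,\nu_b$, then its {\bf memory} is $\nu=\sum_i\nu_i$. Its {\bf terminated code} on $L$ branches is
\[
\{uG:u\in\F[D]^b,\ \deg u_i<L-\nu_i\text{ for all }i\}.
\]
This block code has length $cL$ and at least $2^{bL-\nu}$ words.
\end{defin}

\begin{defin} (Error probability per branch)
Let $P_L(G,W)$ be the average block error probability of the terminated code under ML decoding. Set
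\[
P(G,W)\defeq\sup_{L\ge1}\frac{P_L(G,W)}L,
\]
and let $P^*(\nu,W)$ be the minimum of $P(G,W)$ over encoders of memory at most $\nu$.
\end{defin}

\section{Error-Exponent Bounds for Time-Invariant Codes}\label{sec:exp}
\subsection{Error-Exponent Bound on the BMS Channel}
\begin{thm} (Achievability).\label{thm:ach}
For every $1\le b<c$ there exist a constant $\rho_0\in(0,1)$ and encoders $G_m$ of memory $\nu=\mu m$, indexed by all sufficiently large even squares $m$, such that every BMS channel $W$ with $C>R$ satisfies
\[
\liminf_{m\to\infty}-\frac1\nu\log P(G_m,W)\ge\min\{\rho_W,\rho_0\}.
\]
\end{thm}

{\em Proof:} See Section~\ref{sec:final}.

The converse is due to Viterbi~\cite{Viterbi}. We include the short argument, in the form given by Forney~\cite{Forney74}, to match our normalization.

\begin{thm} (Converse, \cite{Viterbi}).\label{thm:conv}
If $R_0\le R<C$, then $P^*(\nu,W)\ge2^{-\rho_W\nu-o(\nu)}$.
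\end{thm}

{\em Proof:} Let $R'=E_0'(\rho_W)$, which is less than $R$ by strict concavity. The sphere-packing exponent $E_{\rm sp}(x)=\sup_{\rho\ge0}[E_0(\rho)-\rho x]$ is finite and continuous near $R'$, and $E_{\rm sp}(R')=\rho_W(R-R')$. For $L=\lceil\nu/(c(R-R'))\rceil$, the terminated code has rate at least $R'$. The sphere-packing bound~\cite{SGB} gives $P_L\ge2^{-cLE_{\rm sp}(R')-o(L)}=2^{-\rho_W\nu-o(\nu)}$.
\hfill$\blacksquare$

\begin{thm} (Reliability function near capacity).\label{thm:rel}
For every $1\le b<c$ there exists $\eta>0$ such that every BMS channel with $R<C\le R+\eta$ satisfies
\[
\lim_{\nu\to\infty}-\frac1\nu\log P^*(\nu,W)=\rho_W.
\]
\end{thm}

{\em Proof:} Both $C$ and $E_0(\rho_0)$ are weakly continuous functions of the law of $p_A$ on $[0,1/2]$. Hence the laws with $E_0(\rho_0)\ge\rho_0R$ form a compact set. Each has $C\ge E_0(\rho_0)/\rho_0\ge R$, and the first inequality is strict unless $C\in\{0,1\}$. Thus $C>R$ on this set, and we write its minimum there as $R+2\eta$.

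A channel with $R<C\le R+\eta$ therefore has $\rho_W<\rho_0<1$, and in particular $R>R_0$. Now apply Theorems~\ref{thm:ach} and~\ref{thm:conv}, noting that the ratio of consecutive even squares tends to one.
\hfill$\blacksquare$

\begin{remark}
Let $V$ be the channel dispersion. Expanding $E_0$ at zero gives, as $C\downarrow R$,
\[
\rho_W\sim\frac{2(C-R)}{V\ln2},\qquad \frac{E_r(R)}R\sim\frac{(C-R)^2}{2RV\ln2}.
\]
For rate $1/c$, Theorem~\ref{thm:rel} thus improves the prior exponent by a factor of about $4R/(C-R)$.
\end{remark}

\begin{remark}
Adding a uniform coset sequence known to the receiver turns any binary-input memoryless channel into a BMS channel. Theorem~\ref{thm:ach} therefore extends to cosets of $G_m$ on asymmetric channels, with $C$ and $E_0$ evaluated at the uniform input.
\end{remark}

\subsection{The Expurgated Ensemble}\label{sec:ens}
Let $m=k^2$ with $k$ even, and let $N=ck$. Draw a polynomial $q=\sum_{i=0}^mq_iD^i$ and a $b\times(c-b)$ matrix $B=\sum_{i=0}^mB_iD^i$ with independent, uniform binary coefficients.

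\begin{defin} (Paths and gaps)
Consider branches $z_t=(x_t,y_t)\in\F^b\times\F^{c-b}$ indexed by an integer interval $I$. They form a {\bf path} if
\begin{equation}\label{eq:path}
\sum_{i=0}^m(x_{t-i}B_i+q_iy_{t-i})=0\quad\text{whenever }[t-m,t]\subseteq I,
\end{equation}
and a {\bf dual path} if
\begin{equation}\label{eq:dual}
\sum_{i=0}^m(q_ix_{t+i}+y_{t+i}B_i^{\mathsf T})=0\quad\text{whenever }[t,t+m]\subseteq I.
\end{equation}
A {\bf gap} is a run of $m$ zero branches.
\end{defin}

A {\bf codeword} is a finitely supported path on $\mathbb Z$, and $\cC_n\subseteq\F^{cn}$ is the space of codewords supported in $[0,n)$. The rows of $D^t[\,qI_b\mid B\,]$ are codewords, so every word of $\cC_n^\perp$ is a dual path on $[0,n)$.

{\bf Cell} $j$ consists of the branches in $[jk,(j+1)k)$, and $z^{(j)}\in\F^N$ is the restriction of $z$ to it. {\bf Window} $i$ consists of the $k$ cells in $[im,(i+1)m)$. The folded weight of a word is the sum of the folded weights of its cells.

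\begin{defin} (Truncated codes)
For $1\le J\le k$, the {\bf forward truncated code} is the space of words on $J$ cells that form a path when preceded by a gap. The {\bf backward truncated code} is defined with the gap following the word, and its cells are numbered from right to left. These two codes have {\bf redundancy} $\bar r=r$. Dual paths define two more truncated codes, with redundancy $\bar r=R$.
\end{defin}

Once $m$ consecutive branches ending at a cell boundary are fixed, the next $J$ cells of a path lie in a fixed coset of the forward truncated code. The analogous statements hold backward and for dual paths.

\begin{lem}\label{lem:ens}
There exists $\sigma_0\in(0,1/2)$ such that, for all large $m$, some pair $(q,B)$ has the following properties.
\begin{enumerate}
\item[(P1)] We have $q_0=q_m=q(1)=1$ and $B(1)=0$, and $q$ is coprime to the leading $\mu\times\mu$ minor of $B$.
\item[(P2)] In each truncated code, the number of words with cell weights $(w_1,\ldots,w_J)\ne0$ is at most
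\[
\alpha_m\prod_{j=j_0}^J\binom N{w_j}2^{-\bar rN},\qquad\alpha_m\defeq m2^N(N+1)^k,
\]
where $j_0$ is the first index with $w_{j_0}\ne0$.
\item[(P3)] Every path or dual path on $4m$ branches with Hamming weight at most $\sigma_0m$ contains a gap.
\end{enumerate}
\end{lem}

{\em Proof:} See Appendix~\ref{app:ens}.

Here $\alpha_m$ plays the role of the spectrum ratio in~\cite{LE}, and $\log\alpha_m=o(m)$. Property (P3) is a bound of active-distance type~\cite{Host}. We fix such a pair $(q,B)$ and use no further randomness in the code.

\begin{lem}\label{lem:dist}
There exists $\sigma_1\in(0,\sigma_0)$ such that the following hold for large $m$.
\begin{enumerate}
\item[(a)] The spaces $\cC_n$ are the terminated codes of an encoder $G_m$ of memory $\nu=\mu m$, and $\dim\cC_n=bn-\nu$ for $n\ge\nu$.
\item[(b)] A path without a gap on five consecutive windows has folded weight at least $\sigma_1m$.
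\item[(c)] A codeword whose first nonzero cell is cell $0$ has folded weight at least $\sigma_1m$ in window $0$.
\end{enumerate}
\end{lem}

{\em Proof:} See Appendix~\ref{app:dist}.

\begin{remark}
When $R\le1/2$, one can take $G_m=[\,qI_b\mid B\,]$, a feedforward encoder with $b$ registers of length $m$.
\end{remark}

\section{RCU Bounds for Time-Invariant Codes}\label{sec:rcu}
\subsection{Spectrum Bound from an Arbitrary State}
\begin{defin} (Admissible function)
A function $f:\F^N\to[0,\infty)$ is {\bf $\bar r$-admissible} if it is radial, $\hat f\ge0$, $f(0)\le1$, and $\|f\|_1\le2^{\bar rN}$.
\end{defin}

An admissible function satisfies $f\le f(0)\le1$. If $f$ is $r$-admissible, then $f^*\defeq2^{-rN}\hat f$ is $R$-admissible. Indeed, its transform is $2^{RN}f$, and
\[
f^*(0)=2^{-rN}\|f\|_1,\qquad\|f^*\|_1=2^{RN}f(0).
\]

\begin{lem}\label{lem:coset}
Let $\cT$ be a truncated code on $J$ cells with redundancy $\bar r$, and let $f_1,\ldots,f_J$ be $\bar r$-admissible. For every word $s$,
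\begin{equation}\label{eq:coset}
\sum_{z\in\cT+s}\prod_{j=1}^Jf_j(z^{(j)})\le\alpha_m\sum_{i=0}^J\prod_{j\le i}f_j(0)\prod_{j>i}\frac{\|f_j\|_1}{2^{\bar rN}}.
\end{equation}
In particular, the sum is at most $\bar\alpha_m\defeq(k+1)\alpha_m$.
\end{lem}

{\em Proof:} The product has a nonnegative transform, so by~\eqref{eq:poisson} the sum is largest at $s=0$. In that case, group the words by their cell weights and apply (P2) with $j_0=i+1$. The term $i=J$ covers the zero word.
\hfill$\blacksquare$

We need two admissible functions, one for cells of low weight and one for cells of high weight. Each satisfies one of the two admissibility inequalities with an exponential margin.

\begin{lem}\label{lem:test}
There exist $\gamma,\theta\in(0,1)$ and $\delta_1\in(0,\delta_0)$ and, for large $N$, $r$-admissible functions $\fL,\fH,f_\circ$ such that
\begin{gather}
\fL(0)=1,\qquad\|\fL\|_1\le2^{(r-\gamma)N},\label{eq:L}\\
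\fH(0)\le2^{-\gamma N},\qquad\fH^*(v)\le\theta^{|v|}f_\circ^*(v).\label{eq:H}
\end{gather}
Moreover, if $|x|=w\le\delta_1N$, then
\begin{equation}\label{eq:domL}
\tbinom Nw^{-1}2^{N\Phi(p_0,w/N)}\le N^{O(1)}2^{-2\gamma w}\fL(x),
\end{equation}
and if $\delta_1N<|x|=w\le N/2$, then
\begin{equation}\label{eq:domH}
\tbinom Nw^{-1}2^{rN}\le N^{O(1)}\fH(x).
\end{equation}
\end{lem}

{\em Proof:} See Appendix~\ref{app:test}.

Define the channel-independent weight
\begin{align*}
\omega(x)\defeq{}&2^{-\gamma\|x\|}\big(\fL(x)+\fL(x+\bone)\big)\\
&+\fH(x)+\fH(x+\bone).
\end{align*}

\begin{defin} (Error events)
The set $\cE_\ell$ contains the codewords whose first nonzero branch lies in cell $0$, whose last nonzero branch lies in window $\ell-1$, and that have no gap between these branches. The {\bf event sum} is
\[
S_\ell\defeq\sum_{z\in\cE_\ell}\prod_{j=0}^{\ell k-1}\omega(z^{(j)}).
\]
We write $w_\ell$ for the least folded weight in $\cE_\ell$, and we ignore empty sets $\cE_\ell$.
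\end{defin}

\subsection{RCU Bound on the BMS Channel}
In this subsection $\cA$ is finite, and $O(\cdot)$ and $o(\cdot)$ may depend on $|\cA|$. Let $\hat H(e|a)$ be the empirical conditional entropy of $(a,e)\in\cA^N\times\F^N$, and set
\[
U(H)\defeq\tfrac12\big(H+\max\{H,r\}\big).
\]
We analyze the decoder that selects the codeword whose implied noise $e$ minimizes $\sum_jU(\hat H(e^{(j)}|a^{(j)}))$. This is a cellwise version of the minimum-entropy decoder~\cite{Csiszar}, with the slope halved below $r$. The next inequality is the reason for that choice. It is an entropy counterpart of the extremal property of Hamming spheres proved by Kirshner and Samorodnitsky~\cite{KS}.

\begin{lem}\label{lem:ent}
Let $(A,E,E')$ have any joint law on $\cA\times\F^2$ with $\Pr[E\ne E']\in\{\delta,1-\delta\}$, where $0\le\delta<\delta_0$. Put $H=H(E|A)$ and $H'=H(E'|A)$. Then
\[
H(E,E'|A)\le\Phi(p_0,\delta)+U(H)+U(H')-r.
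\]
\end{lem}

{\em Proof:} See Appendix~\ref{app:ent}.

Let $(a^{(j)},e^{(j)})$ be the channel realization in cell $j$, and put $\hat H_j=\hat H(e^{(j)}|a^{(j)})$. Let $\pi_\ell$ be the probability that some $z\in\cE_\ell$ satisfies
\begin{equation}\label{eq:beat}
\sum_{j<\ell k}U\big(\hat H(e^{(j)}+z^{(j)}|a^{(j)})\big)\le\sum_{j<\ell k}U(\hat H_j).
\end{equation}

\begin{thm} (RCU bound for $G_m$).\label{thm:rcu}
We have $P(G_m,W)\le\sum_{\ell\ge1}\pi_\ell$. For every $\epsilon\in[0,\gamma]$,
\begin{equation}\label{eq:rcu}
\pi_\ell\le\bbE\Big[\min\Big\{1,\ 2^{\ell\,o(m)-\epsilon w_\ell}S_\ell\prod_{j<\ell k}\Lambda_j\Big\}\Big],
\end{equation}
where $\Lambda_j\defeq\max\{1,2^{N(U(\hat H_j)-r+\epsilon)}\}$ and $o(m)$ is uniform in $\ell$.
\end{thm}

{\em Proof:} The receiver can complete the last cell of a block by simulating the channel on input zero. The ML error probability is at most that of our decoder. If our decoder fails, then adding some nonzero codeword to the noise does not increase the metric.

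Split this codeword at its gaps. No equation in~\eqref{eq:path} meets two pieces, so each piece is a codeword. The pieces occupy disjoint cells, so one of them alone does not increase the metric. That piece is a member of some $\cE_\ell$ shifted to one of at most $L$ starting cells. This proves the first claim.

Let $T_j$ be the joint type of $(a^{(j)},e^{(j)})$. Given these types, the cells are independent and uniform on their type classes. For $(a,e)$ uniform on the class of type $T$, define the radial function
\[
g_T(x)\defeq\bbE\big[2^{NU(\hat H(e|a))-NU(\hat H(e+x|a))}\big].
\]
Applying the union bound and Markov's inequality to~\eqref{eq:beat}, conditionally on the types, gives
\begin{equation}\label{eq:rcu0}
\pi_\ell\le\bbE\Big[\min\Big\{1,\sum_{z\in\cE_\ell}\prod_{j<\ell k}g_{T_j}(z^{(j)})\Big\}\Big].
\end{equation}

Fix $(a,e)$ of type $T$, with $\hat H(e|a)=H$. There are $N^{O(1)}$ joint types of $(a,e,e')$, and each accounts for at most $2^{NH(E'|A,E)}$ words $e'$. Summing over the sphere of radius $w=|x|$ therefore yields
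\[
\tbinom Nwg_T(x)\le N^{O(1)}\max2^{N[H(E'|A,E)+U(H)-U(H')]}.
\]
The maximum is over joint types that extend $T$ and have $\Pr[E\ne E']=w/N$.

If $\|x\|=\delta N\le\delta_1N$, then Lemma~\ref{lem:ent} bounds the bracket by
\[
\Phi(p_0,\delta)+2U(H)-H-r=\Phi(p_0,\delta)+\max\{0,H-r\}.
\]
Otherwise we bound it by $U(H)$, using $H(E'|A,E)\le H'\le U(H')$. Now apply~\eqref{eq:domL} in the first case and~\eqref{eq:domH} in the second, to whichever of $x$ and $x+\bone$ is lighter. In both cases,
\[
g_{T_j}(x)\le N^{O(1)}\Lambda_j2^{-\epsilon\|x\|}\omega(x).
\]
Substituting into~\eqref{eq:rcu0} proves~\eqref{eq:rcu}, since $N^{O(k)}=2^{o(m)}$.
\hfill$\blacksquare$

\subsection{Bound on the Event Sum}
The following theorem is the central estimate. Every event gains a fixed exponential factor, and long events gain the full factor $2^{-\nu}$, as they do for a time-varying code.

\begin{thm}\label{thm:sum}
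There exist constants $\gamma_0\in(0,1)$ and $K\ge12$ such that, with $o(m)$ uniform in $\ell$,
\begin{align}
S_\ell&\le2^{\ell\,o(m)-\gamma_0m}&&\text{for all }\ell\ge1,\label{eq:short}\\
S_\ell&\le2^{\ell\,o(m)-\nu}&&\text{for all }\ell\ge K.\label{eq:long}
\end{align}
\end{thm}

{\em Proof:} Expand each factor $\omega$ into its four terms. This gives $4^{\ell k}=2^{\ell\,o(m)}$ labelings, and it suffices to bound the contribution of one. A labeling assigns to cell $j$ a label L or H, the corresponding function $f_j\in\{\fL,\fH\}$, and a shift $s_j\in\{0,\bone\}$. With $n=\ell m$, its contribution is at most
\begin{equation}\label{eq:contrib}
Y\cdot\max_{z\in\cE_\ell}\ \prod_{j\text{ labeled L}}2^{-\gamma\|z^{(j)}\|},
\end{equation}
where
\[
Y\defeq\sum_{z\in\cC_n}\prod_{j<\ell k}f_j(z^{(j)}+s_j).
\]

Append window $\ell$, with all labels L and all shifts zero. Set $\xi=\sigma_1/(10c)$ and $\gamma_0=\gamma\sigma_1/80$. Call a half-window {\em light} if at most $\xi k/2$ of its cells are labeled H, and {\em heavy} if at most $\xi k/2$ are labeled L. No half-window is both. Two adjacent half-windows form a {\em mixed pair} unless both are light or both are heavy. A mixed pair has more than $\xi k/2$ cells with each label.

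{\em Step 1: mixed pairs.} We show that if there are $M$ mixed pairs, then
\begin{equation}\label{eq:mixed}
Y\le\bar\alpha_m^{\ell+2}\,2^{-\gamma_0mM}.
\end{equation}
Since $\fL(0)=1$, we may bound $Y$ by the corresponding sum over $\cC_{n+m}$. Partition the cells into consecutive blocks of at most $k$ cells. Given all earlier branches, a block lies in a coset of the forward truncated code. By~\eqref{eq:coset}--\eqref{eq:H}, the sum is at most the product over blocks of $\bar\alpha_m2^{-\gamma Nc_+}$, where
\[
c_+=\min_i\big(\#\{j\le i\text{ labeled H}\}+\#\{j>i\text{ labeled L}\}\big)
\]
is computed within the block. Summing backward gives the same bound with $c_+$ replaced by
\[
c_-=\min_{i'}\big(\#\{j\le i'\text{ labeled L}\}+\#\{j>i'\text{ labeled H}\}\big).
\]
If the minimizers satisfy $i\ge i'$, then $c_++c_-$ counts every H cell of the block. Otherwise it counts every L cell. Hence $c_++c_->\xi k/2$ when the block is a mixed pair.

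Use two partitions: the partition into windows, and its shift by half a window, which has a half-window at each end. Every pair of adjacent half-windows is a block of one of them. The geometric mean of the four resulting bounds is~\eqref{eq:mixed}, because $\gamma N\xi k/8=\gamma_0m$.

{\em Step 2: proof of~\eqref{eq:short}.} If $M\ge1$, use~\eqref{eq:mixed}. If $M=0$, then all half-windows are light, since the appended ones are. The H cells of window $0$ then hold at most $\xi kN\le\sigma_1m/2$ bits. By Lemma~\ref{lem:dist}(c), every $z\in\cE_\ell$ has folded weight at least $\sigma_1m/2$ in L cells. The second factor in~\eqref{eq:contrib} is therefore at most $2^{-\gamma_0m}$, while~\eqref{eq:mixed} bounds the first.

{\em Step 3: stretches that are not heavy.} Set
\[
K_0=\Big\lceil\frac\mu{\gamma_0}\Big\rceil,\qquad K_1=\Big\lceil\frac{2c}{\sigma_1\log(1/\theta)}\Big\rceil,
\]
and $K=5(K_0+K_1)+2$. For $\ell\ge K$, windows $1,\ldots,\ell-2$ contain $K_0+K_1$ disjoint {\em stretches} of five consecutive windows. No $z\in\cE_\ell$ has a gap in a stretch. Call a stretch light (heavy) if all ten of its half-windows are light (heavy).

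The H cells of a light stretch hold at most $5\xi kN=\sigma_1m/2$ bits. By Lemma~\ref{lem:dist}(b), such a stretch contributes a factor of at most $2^{-\gamma_0m}$ to the product in~\eqref{eq:contrib}. A stretch that is neither light nor heavy contains a mixed pair, and so contributes the same factor through~\eqref{eq:mixed}. If at least $K_0$ stretches are not heavy, then~\eqref{eq:long} follows from $K_0\gamma_0m\ge\nu$.

{\em Step 4: heavy stretches.} In the remaining case at least $K_1$ stretches are heavy. Discard the appended window. Since $n\ge\nu$, Lemma~\ref{lem:dist}(a) gives $|\cC_n^\perp|=2^{rN\ell k+\nu}$. By~\eqref{eq:poisson},
\begin{equation}\label{eq:dualsum}
Y\le2^{-\nu}\sum_{v\in\cC_n^\perp}\prod_{j<\ell k}f_j^*(v^{(j)}).
\end{equation}
Each $v$ is a dual path, and each $f_j^*$ is $R$-admissible.

First consider words $v$ that contain a gap. There are at most $n$ positions for the gap. The cells that meet it can take at most $2^N$ joint values, and their factors are at most one. Fix these values. Apply Lemma~\ref{lem:coset} to the dual truncated codes, summing block by block forward on the right of the gap and backward on its left. Such words contribute at most $n2^N\bar\alpha_m^{\ell+1}$ to the sum in~\eqref{eq:dualsum}.

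Next consider words $v$ without a gap. By (P3), they have Hamming weight greater than $\sigma_1m$ in every stretch. In a heavy stretch, at least $\sigma_1m/2$ of this weight lies in H cells. By~\eqref{eq:H}, we may replace every $\fH^*$ by $f_\circ^*$ and extract a factor $\theta^{K_1\sigma_1m/2}\le2^{-cm}$. This factor cancels the $2^{cm}$ possible values of $v$ in window $0$. Lemma~\ref{lem:coset} bounds the sum over each later window by $\bar\alpha_m$.

Together, the two cases give $Y\le2^{-\nu}(1+n2^N)\bar\alpha_m^{\ell+1}$, which proves~\eqref{eq:long}.
\hfill$\blacksquare$

\subsection{From the RCU Bound to the Error Exponent}\label{sec:final}
{\em Proof of Theorem~\ref{thm:ach}:} Assume first that $\cA$ is finite. Every conditional law $Q$ satisfies $Q^N(e|a)\le2^{-N\hat H(e|a)}$, and therefore
\begin{equation}\label{eq:mom}
\bbE\big[2^{N\rho\hat H_j}\big]\le\big(\bbE[Q(E|A)^{-\rho}]\big)^N.
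\end{equation}
We use $\min\{1,x\}\le x^\rho$ in~\eqref{eq:rcu}, with different values of $\rho\in(0,1]$ for long and short events.

{\em Long events.} Fix $0<\rho<\rho_W$. Choosing $Q(e|a)$ proportional to $P_{E|A}(e|a)^{1/(1+\rho)}$ in~\eqref{eq:mom} and using~\eqref{eq:E0} gives
\[
\bbE\big[2^{N\rho(\hat H_j-r)}\big]\le2^{-N(E_0(\rho)-\rho R)}.
\]
The same bound holds with $\rho/2$ in place of $\rho$, and both right-hand sides decay exponentially in $N$. Since $U(H)-r$ equals $H-r$ or $(H-r)/2$, there is an $\epsilon\in(0,\gamma]$, depending on $W$ and $\rho$ but not on $m$, for which $\bbE[\Lambda_j^\rho]\le3$.

For $\ell\ge K$, Lemma~\ref{lem:dist}(b) gives
\[
w_\ell\ge\sigma_1m\lfloor(\ell-2)/5\rfloor\ge\sigma_1m\ell/10.
\]
The $\Lambda_j$ are independent, so~\eqref{eq:rcu} and~\eqref{eq:long} yield, for large $m$,
\begin{equation}\label{eq:longP}
\sum_{\ell\ge K}\pi_\ell\le2^{-\rho\nu}\sum_{\ell\ge K}2^{-\ell(\rho\epsilon\sigma_1m/10-o(m))}\le2^{-\rho\nu}.
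\end{equation}

{\em Short events.} Take $\epsilon=0$ and $\rho_1=\gamma_0/(8cK)<1/2$. Let $Z=-\ln P_{E|A}(E|A)$. Since $\sqrt p\ln^2p\le16/e^2$ on $(0,1]$,
\begin{align*}
\bbE[e^{\rho_1Z}]&\le1+\rho_1\bbE[Z]+\tfrac12\rho_1^2\,\bbE[Z^2e^{Z/2}]\\
&\le1+\rho_1\bbE[Z]+16\rho_1^2/e^2\le2^{\rho_1r+4\rho_1^2}.
\end{align*}
The last step uses $\bbE[Z]=(1-C)\ln2<r\ln2$. Taking $Q=P_{E|A}$ in~\eqref{eq:mom} gives $\bbE[\Lambda_j^{\rho_1}]\le2^{1+4N\rho_1^2}$. By~\eqref{eq:rcu} and~\eqref{eq:short},
\begin{equation}\label{eq:shortP}
\sum_{\ell<K}\pi_\ell\le2^{4cK\rho_1^2m-\rho_1\gamma_0m+o(m)}=2^{-\rho_0\nu+o(\nu)},
\end{equation}
where $\rho_0\defeq\rho_1\gamma_0/(2\mu)$ depends only on $(b,c)$. Adding~\eqref{eq:longP} and~\eqref{eq:shortP} and letting $\rho\uparrow\rho_W$ proves the theorem for finite $\cA$.

For general $\cA$, fix $0<\rho<\rho_W$. Partition $[0,1/2]$ into short intervals, and let the receiver replace $A$ by the interval that contains $p_A$. The integrand in~\eqref{eq:E0} is uniformly continuous in $p_A$, so a fine enough partition preserves $E_0(\rho)>\rho R$. The finite case gives exponent at least $\min\{\rho,\rho_0\}$ on the quantized channel, and ML decoding on $W$ does at least as well. Let $\rho\uparrow\rho_W$.
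\hfill$\blacksquare$

\begin{remark}
Inequality~\eqref{eq:longP} holds for every $\rho<\rho_W$, with $K$ independent of the channel. Events of at least $K$ windows thus obey the Yudkin--Viterbi bound throughout $R_0\le R<C$. The restriction to a neighborhood of capacity comes only from~\eqref{eq:shortP}.
\end{remark}

\section{Summary and Conclusions}
This paper studies time-invariant convolutional codes with fixed numbers of input and output bits per branch. For every pair $(b,c)$, one sequence of encoders has exponent at least $\min\{\rho_W,\rho_0\}$ on every BMS channel with $C>b/c$ (Theorem~\ref{thm:ach}). Near capacity this meets Viterbi's converse, so time invariance costs nothing in the exponent there, even at rate $1/2$ (Theorem~\ref{thm:rel}).

The proof combines an RCU bound (Theorem~\ref{thm:rcu}) with a deterministic estimate that extends a spectrum bound on one window to events of all lengths (Theorem~\ref{thm:sum}). Reaching the cutoff rate by this method would require sharper bounds on events shorter than $K$ windows.

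\appendices
\section{Proof of Lemma~\ref{lem:ens}}\label{app:ens}
Reversing time, or exchanging the roles of $x$ and $y$, turns~\eqref{eq:path} and~\eqref{eq:dual} into the path equations of an ensemble of the same form, possibly with $b$ and $c-b$ exchanged. We therefore treat forward paths in (P2) and (P3).

{\em Property (P1).} The conditions $q_0=q_m=q(1)=1$ and $B(1)=0$ hold with probability $2^{-3-b(c-b)}$. Condition on them, so that $q$ has no linear factor. There are at most $2^d/d$ irreducible polynomials of degree $d\ge2$. Each divides $q$ with probability $2^{-d}$ if $d\le m-2$, and with probability at most $8\cdot2^{-d}$ if $d\in\{m-1,m\}$. Modulo such a polynomial, $B$ is uniform and independent of $q$, so its leading minor vanishes with probability at most $1/(2^d-1)$. A common factor therefore has probability at most
\[
\sum_{d\ge2}\frac1{d(2^d-1)}+o(1)<\frac12.
\]
Hence (P1) has probability at least $2^{-4-b(c-b)}$.

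{\em Property (P2).} Suppose $q_0=1$. Fix a word $(x,y)$ on $Jk\le m$ branches whose first nonzero branch $t$ lies in its $j_0$th cell. It belongs to the truncated code exactly when $xB=qy$ modulo $D^{Jk}$. This is impossible if $x_t=0$. If $x_t\ne0$, then $xB$ is uniform on the multiples of $D^t$ modulo $D^{Jk}$. The membership probability is thus at most
\[
2^{-(c-b)(Jk-t)}\le2^N2^{-rN(J-j_0+1)}.
\]
By Markov's inequality, the bound in (P2) fails for a given code and weight sequence with probability at most $1/(m(N+1)^k)$. There are at most $8(N+1)^k$ such choices. So the probability that $q_0=q_m=1$ and (P2) fails is at most $8/m$.

{\em Property (P3).} Suppose that $z$ is a path on $[0,4m)$ with no gap and with weight at most $\sigma_0m$. There is a $t_0\in[0,m)$ such that
\begin{equation}\label{eq:sparse}
\sum_{t=t_0}^{t_0+s-1}\big(|z_t|+|z_{t+m}|\big)\le2\sigma_0s\quad\text{for }1\le s\le2m.
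\end{equation}
Otherwise we could cover $[0,m)$ greedily by disjoint subintervals of $[0,3m)$ that violate~\eqref{eq:sparse}, which would give $2|z|>2\sigma_0m$. Shift time so that $t_0=0$.

For each of the $c$ binary component sequences $\chi$ of $z$, put $\chi[t]=(\chi_t,\ldots,\chi_{t+m})$. Let $d(\chi)$ be the largest $d\le m$ for which $\chi[0],\ldots,\chi[d-1]$ are linearly independent, and let $d=\max_\chi d(\chi)$.

We first bound $d$ from below. The first nonzero branch at a time $s\ge0$ has $s<m$, since there is no gap. By~\eqref{eq:sparse}, $s+1\ge1/(2\sigma_0)$. For a component with $\chi_s=1$, the vectors $\chi[0],\ldots,\chi[s]$ are independent. Thus $d\ge1/(2\sigma_0)$.

We next count the strings $(z_0,\ldots,z_{m+d-1})$ that can arise for a given $d$. Each is determined by its branches in $[0,2d)$ and $[m,m+d)$. This is clear if $2d\ge m$. If $2d<m$, then each $\chi[d(\chi)]$ depends on its predecessors, so $\chi_0,\ldots,\chi_{m-1}$ obeys a linear recurrence of length at most $d$. Two such sequences that agree in their first $2d$ terms are equal~\cite[Th.~1]{Massey}. By~\eqref{eq:sparse}, the $3cd$ determining bits have weight at most $6\sigma_0d\le3c\sigma_0d$. There are therefore at most $2^{3cdh(\sigma_0)}$ candidate strings, and this list does not depend on $(q,B)$.

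For a fixed candidate, take a component with $d(\chi)=d$. The equations~\eqref{eq:path} at times $m,\ldots,m+d-1$ impose $d$ independent affine conditions on a random polynomial that multiplies this component. They hold with probability at most $2^{-d}$. Including dual paths, (P3) fails with probability at most
\[
2\sum_{d\ge1/(2\sigma_0)}2^{-d(1-3ch(\sigma_0))}.
\]
This is less than $2^{-5-b(c-b)}$ for small $\sigma_0$. For large $m$, all three properties then hold together with positive probability.
\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:dist}}\label{app:dist}
(a) We use Forney's theorem on minimal bases~\cite{Forney75}. Every $b$-dimensional subspace of $\F(D)^c$ has a polynomial basis, with row degrees $\nu_i$, whose combinations with polynomial coefficients of degrees less than $n-\nu_i$ are exactly the polynomial vectors of degree less than $n$ in the subspace. Moreover, $\sum_i\nu_i$ can be computed from any polynomial basis, as the largest degree of a $b\times b$ minor minus the degree of the greatest common divisor of these minors.

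The solutions of $xB=qy$ have the basis $[\,qI_b\mid B\,]$. Its maximal minors are $q^{b-j}$ times the $j\times j$ minors of $B$, for $0\le j\le\mu$. By (P1), their largest degree is $bm$ and their greatest common divisor is $q^{b-\mu}$. A minimal basis $G_m$ therefore has memory $\mu m$, and the dimension formula follows.

(b) Set $\sigma_1=\min\{\sigma_0/3,p_0\}$, and suppose that the folded weight of the path $z$ is less than $\sigma_1m$. The differences $z_t+z_{t-1}$ form a path of Hamming weight at most $2\sigma_1m+5kc\le\sigma_0m$. By (P3), $z$ equals a constant $(x,y)$ on $m+1$ consecutive branches.

Equation~\eqref{eq:path} and (P1) give $y=0$, and $x\ne0$ because there is no gap. The constant branch thus contains both a zero and a one. At least $k-1$ cells then have folded weight at least $k$. Their total $m-k$ exceeds $\sigma_1m$, which is a contradiction.

(c) At most $2^k2^{cmh(\sigma_1/c)}$ words on one window have folded weight less than $\sigma_1m$. By (P2) with $j_0=1$, the number of them that lie in the forward truncated code and have a nonzero first cell is at most
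\[
\alpha_m2^k2^{-cm(r-h(\sigma_1/c))}.
\]
Since $\sigma_1/c<p_0$, this is less than one for large $m$.
\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:test}}\label{app:test}
\subsection{A Family of Positive-Definite Functions}
Let $N_1=N+1$, and let $\bar x\in\F^{N_1}$ be $x$ with its parity bit appended. Fix $p\in[p_0,1/2)$ and $\beta\in(0,1/2)$, and put $t=\lceil\beta N_1\rceil$. Let $\cS\subset\F^{N_1}$ be the sphere of radius $pN_1$. We round $p$ up to a multiple of $1/N_1$, which changes the estimates below only by factors $N^{O(1)}$. Define
\[
X(\bar x)=1-\frac{|\bar x|}{2p(1-p)N_1},\qquad F(x)=\frac{|\cS\cap(\cS+\bar x)|}{|\cS|}X(\bar x)^{2t}.
\]
For $s\in\cS$, the real vector $u_s=(s-p\bone)/\sqrt{p(1-p)N_1}$ has unit length, and $X(s+s')=\langle u_s,u_{s'}\rangle$. Every power of this kernel is positive semidefinite. Thus $\hat F\ge0$, because $|\cS|\hat F(v)$ is the quadratic form of the kernel $\langle u_s,u_{s'}\rangle^{2t}$ evaluated at a sign vector. Also, $F$ is radial and nonnegative, with $F(0)=1$.

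For independent uniform $s,s'\in\cS$, let $M_j=\bbE[\langle u_s,u_{s'}\rangle^j]$. Then $M_j\ge0$ for every $j$, and $\|F\|_1=|\cS|M_{2t}$. We claim that
\begin{equation}\label{eq:M}
(\beta/6)^t\le M_{2t}\le2\Big(\frac{2t}{p_0N_1}\Big)^t.
\end{equation}

The lower bound is Welch's~\cite{Welch}. The matrix $\bbE[(u_su_s^{\mathsf T})^{\otimes t}]$ has trace one, squared Frobenius norm $M_{2t}$, and rank at most $\binom{N_1+t-1}t\le(6/\beta)^t$.

For the upper bound, the overlap of $s$ and $s'$ is hypergeometric. Hoeffding's inequality~\cite{Hoeffding} gives
\[
\Pr[\langle u_s,u_{s'}\rangle^2\ge y]\le2\exp(-ypN_1/2).
\]
Integrating yields $M_{2t}\le2\,t!\,(2/(pN_1))^t$.

\subsection{The Functions $f_\circ$ and $\fH$}
Choose $p$ so that $h(p)=r+2\beta\log(6/\beta)$, and put $x_0=\frac12\sqrt{\beta/6}$. As $\beta\to0$, we have $p-p_0=O(\beta\log(1/\beta))=o(x_0)$. We can therefore fix $\beta$ and constants $\delta_1,\delta_2$ such that
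\[
2p(1-p)(1-x_0)<\delta_2<\delta_1<\delta_0.
\]
By~\eqref{eq:M}, $\|F\|_1\ge2^{(r+\beta)N}$ for large $N$. Hence $f_\circ\defeq2^{rN}F/\|F\|_1$ is $r$-admissible, with $f_\circ(0)\le2^{-\beta N}$.

Under the probability law $2^{-rN}f_\circ$, the variable $X$ lies in $[-1,1]$ and has mean $M_{2t+1}/M_{2t}\ge0$. It also satisfies
\[
\Pr[|X|<x_0]\le x_0^{2t}/M_{2t}\le4^{-t}.
\]
Writing $p_+=\Pr[X\ge x_0]$, we obtain $0\le p_++4^{-t}-x_0(1-p_+-4^{-t})$, so $p_+\ge x_0/2$ for large $N$. Consequently, some weight $w_0\le\delta_2N$ has probability at least $x_0/(2N_1)$.

For each integer $w\in(\delta_1N,N/2]$, set
\[
\epsilon_w=\frac{w-w_0}{N-2w_0}\in[\delta_1-\delta_2,1/2],
\]
and let $\psi_w$ be the law of $N$ independent Bernoulli$(\epsilon_w)$ bits. This noise takes a word of weight $w_0$ to weight $w$ with probability at least $N^{-O(1)}$. Indeed, it suffices to flip $i=\lfloor\epsilon_ww_0\rfloor$ ones and $i+w-w_0$ zeros, and both numbers are within one of their means.

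Define $\fH=N_1^{-1}\sum_wf_\circ*\psi_w$. This function is radial, has $\|\fH\|_1\le2^{rN}$, and satisfies~\eqref{eq:domH}. With $\theta=1-2(\delta_1-\delta_2)$, we have
\[
0\le\hat f_{\mathrm H}(v)\le\theta^{|v|}\hat f_\circ(v),
\]
and hence $\fH(0)\le f_\circ(0)$. This gives~\eqref{eq:H} for any $\gamma\le\beta$.

\subsection{The Function $\fL$}
Keep $\delta_1$ fixed and make a new choice of $(p,\beta)$. Take $\fL=F$ with $p=p_0+a_1\beta\le(p_0+1/2)/2$, where $a_1$ is chosen below.

Let $|x|=w=\delta N\le\delta_1N$, and put $\bar w=|\bar x|\in\{w,w+1\}$. Then
\begin{align*}
\frac{|\cS\cap(\cS+\bar x)|}{|\cS|}&=\binom{pN_1}{\bar w/2}\binom{(1-p)N_1}{\bar w/2}\binom{N_1}{\bar w}^{-1}\\
&\ge N^{-O(1)}\tbinom Nw^{-1}2^{N\Phi(p,\delta)}.
\end{align*}
Also, $X(\bar x)\ge1-\bar w/(\delta_0N_1)$, and this lower bound stays away from zero because $\delta_1<\delta_0$. So $X(\bar x)^{2t}\ge2^{-a_0\beta(w+1)}$ for large $N$, where $a_0$ depends only on $\delta_0$ and $\delta_1$.

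By~\eqref{eq:Phi} and $h''\le-4$, throughout $p_0\le p\le(p_0+1/2)/2$ we have
\[
\frac{\partial\Phi}{\partial p}=h'\Big(\frac{p-\delta/2}{1-\delta}\Big)-h'(p)\ge\delta(1-2p)\ge\delta\big(\tfrac12-p_0\big).
\]
Choose $a_1=(a_0+1)/(\frac12-p_0)$. Combining the three estimates gives
\[
\fL(x)\ge N^{-O(1)}\tbinom Nw^{-1}2^{N\Phi(p_0,\delta)+\beta w},
\]
which is~\eqref{eq:domL} for $2\gamma\le\beta$.

Finally,~\eqref{eq:M} and the concavity of $h$ give
\[
\frac1N\log\|\fL\|_1\le r+a_1h'(p_0)\beta-\beta\log\frac{p_0}{2\beta}+o(1).
\]
Since $a_1$ does not depend on $\beta$, the limit of the right-hand side is less than $r$ for small $\beta$. Fixing such a $\beta$ and then taking $\gamma$ small enough gives~\eqref{eq:L}.
\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:ent}}\label{app:ent}
Complementing $E'$ changes none of the entropies, so assume that $\Pr[E\ne E']=\delta$. For $\delta=0$, the claim reads $H\le\max\{H,r\}$. Suppose now that $\delta>0$.

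Write $p_0=e^{-\tau}/(2\cosh\tau)$ with $\tau>0$. For $\kappa\in(0,1)$, set
\[
\lambda=\frac{1+\kappa}2,\qquad\zeta=\frac{\sinh\kappa\tau}{\sinh\tau}\in(0,1).
\]
For any law $Q$ on $\F^2$ with marginals $Q_1,Q_2$ and disagreement probability $\delta_Q$, Jensen's inequality gives
\begin{multline}\label{eq:jensen}
H(Q)-\lambda H(Q_1)-\lambda H(Q_2)+\delta_Q\log\zeta\\
\le\log\sum_{i,j\in\F}\zeta^{|i+j|}Q_1(i)^\lambda Q_2(j)^\lambda.
\end{multline}
The matrix $(\zeta^{|i+j|})$ is positive definite. By the Cauchy--Schwarz inequality, the sum is therefore maximized with $Q_1=Q_2$. Writing the smaller of the two probabilities as $e^{-s}/(2\cosh s)$, the sum becomes
\[
\Psi(s)=\frac{2(\cosh2\lambda s+\zeta)}{(2\cosh s)^{2\lambda}}.
\]
The derivative $\Psi'(s)$ has the sign of $\sinh\kappa s-\zeta\sinh s$. Since $\sinh\kappa s/\sinh s$ decreases for $s>0$, the maximum is at $s=\tau$.

Let $Q_0=(1-p_0,p_0)$, and let $Q^*(i,j)$ be proportional to $\zeta^{|i+j|}Q_0(i)^\lambda Q_0(j)^\lambda$. The equation $\Psi'(\tau)=0$ gives
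\[
Q^*(0,0)-Q^*(1,1)=\tanh\tau=1-2p_0.
\]
Both marginals of $Q^*$ thus equal $Q_0$. Hence $Q^*$ attains equality in~\eqref{eq:jensen} and maximizes its left-hand side.

The disagreement probability of $Q^*$ is $\zeta/(\cosh2\lambda\tau+\zeta)$. It tends to $0$ as $\kappa\to0$ and to $\delta_0$ as $\kappa\to1$, so we can choose $\kappa$ to make it equal to $\delta$. Then $H(Q^*)=r+\Phi(p_0,\delta)$. Apply the maximality of $Q^*$ to the law of $(E,E')$ given each value of $A$, and average. The terms in $\log\zeta$ cancel, leaving
\[
H(E,E'|A)\le r+\Phi(p_0,\delta)+\lambda(H-r)+\lambda(H'-r).
\]
Since $\lambda\in[1/2,1]$, we have $\lambda(H-r)\le U(H)-r$, and likewise for $H'$.
\hfill$\blacksquare$

\end{document}
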